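\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\oY}{\overline Y}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}

\title{Irrational tropical compactifications with toric cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tropical compactifications of hyperplane arrangement complements, and more generally of Schock's quasilinear varieties, are rational, and the cohomology ring of each closed stratum is the Chow ring of its ambient toric variety. We ask whether the second property, with rational coefficients, forces the first. It does not: we construct counterexamples on Enriques surfaces. We then prove that in dimension two all counterexamples lie in a bounded family. The main step is an incidence theorem: $r$ rational curves on a minimal non-ruled surface meet in superquadratically many points, whatever their degrees and singularities.
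\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed subvariety of a complex torus $T$. Suppose $Y$ is sch\"on in the sense of Tevelev \cite{Tev}, and let $\Sigma$ be a unimodular fan supported on $\trop(Y)$. The closure $\oY$ of $Y$ in the toric variety $X(\Sigma)$ is then smooth and proper, and it meets each torus orbit closure $V(\sigma)$ in a smooth variety $\oY_\sigma$. Schock \cite{Sch} asked to what extent $\oY$ resembles $X(\Sigma)$. He introduced the class of \emph{quasilinear} varieties, which contains complements of hyperplane arrangements, $M(3,6)$, and the moduli space of marked cubic surfaces, and he proved two things about them:
\begin{itemize}
\item Every $\oY_\sigma$ is rational.
\item The Chow ring and the cohomology ring of every $\oY_\sigma$ are isomorphic to the Chow ring of $V(\sigma)$.
\end{itemize}

Both statements come from an inductive construction of the fan. This article concerns the converse direction: what does toric intersection theory, by itself, say about the birational geometry of $Y$? All Chow and cohomology groups below have rational coefficients unless stated otherwise.

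\begin{definition}\label{def:toric}
A sch\"on variety $Y\subset T$ \emph{has toric cohomology} (with respect to a unimodular fan $\Sigma$ supported on $\trop(Y)$) if the pullback
\[
A^*(V(\sigma))\longrightarrow H^*(\oY_\sigma)
\]
is an isomorphism for every $\sigma\in\Sigma$. It \emph{has toric Chow rings} if the same holds with $A^*(\oY_\sigma)$ in place of $H^*(\oY_\sigma)$.
\end{definition}

Quasilinear varieties have both properties. The sch\"on \emph{cohomologically tropical} varieties of Aksnes, Amini, Piquerez and Shaw \cite{AAPS} have toric cohomology by definition. For surfaces, toric Chow rings imply toric cohomology (Lemma~\ref{lem:chow}). A curve with toric cohomology is rational, so surfaces are the first case to decide. We show that rationality can fail for them, but only in finitely many families.

\begin{theorem}[Theorem~\ref{thm:bounded}]\label{thm:A}
The irrational surfaces with toric cohomology form a bounded family. In particular, there is an absolute constant $n_0$ such that a surface $Y$ with toric cohomology and $b_1(Y)>n_0$ is rational.
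\end{theorem}

\begin{theorem}[Theorem~\ref{thm:enriques}]\label{thm:B}
There is a three-parameter family of Enriques surfaces $S$, each containing $16$ smooth rational curves whose complement is a sch\"on subvariety $Y\subset(\bC^*)^6$. The surface $Y$ has toric cohomology and toric Chow rings with respect to every unimodular fan supported on $\trop(Y)$.
\end{theorem}

Theorem~\ref{thm:A} assumes no bound on the dimension of $T$, on the number of boundary curves, or on their degrees. The idea of the proof is as follows. Toric cohomology forces the units on each boundary curve to come, up to finite index, from units on $Y$. Hence $r$ boundary curves on the minimal model can meet in at most $r^2$ points. Lines in the plane satisfy this bound, but on a non-ruled surface it fails for large $r$. For a reduced curve $D$ on a smooth surface, let $t(D)$ be the number of points at which $D$ has at least two analytic branches and multiplicity at most four.

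\begin{theorem}[Theorem~\ref{thm:incidence}]\label{thm:C}
For all $c,C\geq1$ there is a constant $r_0(c,C)$ with the following property. Let $S$ be a smooth complex projective surface with $K_S$ nef and $c_2(S)\leq c$, and let $D\subset S$ be a union of $r>r_0(c,C)$ distinct rational curves. Then
\[
t(D)>Cr^2.
\]
\end{theorem}

The curves may be singular and tangent to one another. The theorem applies, for example, uniformly to all projective K3 surfaces, each of which contains infinitely many rational curves \cite{CGL}.

\begin{remark}
Lower bounds for the number of low-multiplicity points of an arrangement were derived from the Bogomolov--Miyaoka--Yau inequality by Hirzebruch \cite{Hir}. For transversal arrangements of smooth curves on non-ruled surfaces, see \cite{LP,PRS}; for rational curves on K3 and Enriques surfaces these bounds are linear in $r$. We use Langer's orbifold inequality \cite{Lan}. The idea of bounding a singular curve by giving it a small coefficient appears there and in \cite{Miy}. What we add is an estimate for the infinitely near points at which the pair is not log canonical (Proposition~\ref{prop:main}). It prevents large intersection numbers from being concentrated at a few points.
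\end{remark}

\subsection{Examples and applications}

Quasilinearity depends only on the tropicalization. The examples of Theorem~\ref{thm:B} show that toric cohomology does not. They are also extremal, and they have consequences in higher dimensions.

\begin{theorem}[Propositions~\ref{prop:k3}, \ref{prop:six} and \ref{prop:higher}]
\leavevmode
\begin{enumerate}
\item The tropicalization of the surfaces in Theorem~\ref{thm:B} is also the tropicalization of a sch\"on open subset of a quartic K3 surface.
\item If a surface $Y$ has toric cohomology and $K_{\oY}$ is nef, then $b_1(Y)\leq6$. If equality holds, then $\oY$ is an Enriques surface with $16$ boundary curves.
\item In every dimension $d\geq2$ there is a variety with toric cohomology and toric Chow rings whose compactification is not rationally connected.
\end{enumerate}
\end{theorem}

\begin{remark}
The Enriques surfaces we use are classical: they are quotients of Jacobian Kummer surfaces. See \cite[\S10.3]{Dol} and \cite{Oha}, and see \cite{Cat} for configurations of sixteen curves on such quotients. Our contribution is their description as tropical compactifications. The open surfaces are \emph{wundersch\"on} in the sense of \cite{AAPS}, and we know of no earlier irrational example with that property.
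\end{remark}

\begin{remark}
We prove boundedness only in dimension two, and we neither compute $n_0$ nor list all the irrational families. The isomorphisms in Theorem~\ref{thm:B} do not all hold over $\bZ$. Our examples are not cohomologically tropical (Remark~\ref{rmk:limits}). Thus irrational cohomologically tropical surfaces are bounded, but we do not decide whether any exist.
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} translates Definition~\ref{def:toric} into conditions on the boundary of a surface. Section~\ref{sec:curves} proves the incidence theorem and uses no tropical geometry. Section~\ref{sec:bounded} deduces boundedness. Section~\ref{sec:examples} constructs the examples, and Section~\ref{sec:applications} treats minimal compactifications and higher dimensions.

\section{Tropical preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over $\bC$. The character and cocharacter lattices of $T$ are $M$ and $N$, the set of $k$-dimensional cones of $\Sigma$ is $\Sigma_k$, and $Y_\sigma$ is the intersection of $\oY$ with the orbit of $\sigma$. A rational curve is an irreducible curve with normalization $\bP^1$. We write $e(\cdot)$ for the topological Euler characteristic.

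The variety $Y$ is sch\"on if, for some fan $\Sigma$, the closure $\oY$ is proper and $T\times\oY\to X(\Sigma)$ is smooth and surjective. This then holds for every fan supported on $\trop(Y)$ \cite{LQ}. For unimodular $\Sigma$ the boundary $D=\oY\setminus Y$ has simple normal crossings, and $K_{\oY}+D$ is globally generated \cite{Tev}.

\subsection{Surfaces with toric cohomology}

Let $Y$ be a sch\"on surface, let $\Sigma$ be a unimodular fan supported on $\trop(Y)$, and put $S=\oY$. For a ray $\rho$, put $D_\rho=\oY_\rho$ and let $\val(\rho)$ be the number of two-dimensional cones containing $\rho$. The boundary $D$ supports an ample divisor because $Y$ is affine \cite{Goo}. In particular it is connected.

\begin{lemma}\label{lem:criterion}
The surface $Y$ has toric cohomology with respect to $\Sigma$ if and only if the following hold.
\begin{enumerate}
\item[(a)] Every $Y_\sigma$ is irreducible and every $D_\rho$ is rational.
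\item[(b)] For every ray $\rho$, the star fan $\Sigma^\rho$ spans a space of dimension $\val(\rho)-1$.
\item[(c)] $H^1(S)=0$, and the cokernel of $M_\bQ\to\bQ^{\Sigma_1}$ maps isomorphically to $H^2(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Chow groups of a toric variety are generated by orbit closures. For $\sigma\in\Sigma_2$ we have $A^*(V(\sigma))=\bQ$. For a ray $\rho$, the ring $A^*(V(\rho))$ lives in degrees $0$ and $1$. Its degree one part has dimension $\val(\rho)-\dim\operatorname{span}\Sigma^\rho$ and maps nontrivially to $H^2(D_\rho)$. So Definition~\ref{def:toric} for the nonzero cones is equivalent to (a) and (b). The cokernel in (c) is $A^1(X(\Sigma))$, so (c) is necessary.

Conversely, assume (a)--(c). Then $H^3(S)=0$ by duality, and only $A^2(X(\Sigma))$ remains. The classes $[V(\sigma)]$ for the two-dimensional cones containing a ray $\rho$ agree in $A^1(V(\rho))$, since each has degree one on $D_\rho$. Hence they agree in $A^2(X(\Sigma))$. As $D$ is connected, $A^2(X(\Sigma))$ is spanned by one class, which restricts to the class of a point.
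\end{proof}

\begin{lemma}\label{lem:chow}
If the surface $Y$ has toric Chow rings, then it has toric cohomology. The converse holds if $A^2(S)=\bQ$.
\end{lemma}

\begin{proof}
Suppose $Y$ has toric Chow rings. Then each $\oY_\sigma$ is connected and has finite-dimensional Chow groups. Its Picard variety is therefore trivial, so $H^1(\oY_\sigma)=0$. Also $p_g(S)=0$ by Mumford's theorem, in the form given in \cite{BS}. Thus $A^1(\oY_\sigma)=H^2(\oY_\sigma)$ for all $\sigma$, and (a)--(c) follow. Conversely, (a), (c) and $A^2(S)=\bQ$ make all the cycle class maps $A^*(\oY_\sigma)\to H^*(\oY_\sigma)$ isomorphisms.
\end{proof}

\begin{lemma}\label{lem:betti}
Suppose the surface $Y$ has toric cohomology, and let $\Gamma$ be the dual graph of $D$. Then $q(S)=p_g(S)=0$, and
\[
b_1(Y)=\#\Sigma_1-b_2(S),\qquad b_2(Y)=b_1(\Gamma),\qquad \val(\rho)\leq b_1(Y)\ \text{ for all }\rho.
\]
\end{lemma}

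\begin{proof}
The vanishing of $q$ and $p_g$ follows from (c). Lefschetz duality $H^k(Y)\cong H_{4-k}(S,D)$ gives an exact sequence
\begin{equation}\label{eq:les}
0\to H^1(Y)\to H_2(D)\to H_2(S)\to H^2(Y)\to H_1(D)\to0.
\end{equation}
The middle map is onto by (c), and $H_1(D)=H_1(\Gamma)$ by (a). This gives the Betti numbers. By (c), the span of $\Sigma$ has dimension $\#\Sigma_1-b_2(S)=b_1(Y)$. So $\Sigma^\rho$ spans a space of dimension at most $b_1(Y)-1$, and (b) gives the inequality.
\end{proof}

\section{Rational curves on non-ruled surfaces}\label{sec:curves}

\subsection{Langer's inequality}

Let $X$ be a smooth projective surface and let $\Delta=\sum a_iB_i$, where the $B_i$ are distinct irreducible curves and $a_i\in(0,1]\cap\bQ$. Let $Z$ be the set of singular points of $\bigcup B_i$. Langer attaches to each point a number $\eorb(p;X,\Delta)$, depending only on the analytic germ of the pair, and sets
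\[
\eorb(X,\Delta)=e(X)-\sum_i a_i\,e(B_i\setminus Z)+\sum_{p\in Z}\bigl(\eorb(p;X,\Delta)-1\bigr).
\]
We abbreviate log canonical to lc.

\begin{theorem}[{\cite[Theorem 0.1, (0.2.3), Lemma 7.1]{Lan}}]\label{thm:langer}
\leavevmode
\begin{enumerate}
\item If $(X,\Delta)$ is lc and a multiple of $K_X+\Delta$ is effective, then $(K_X+\Delta)^2\leq3\eorb(X,\Delta)$.
\item If $(X,\Delta)$ is lc at $p$, then $\eorb(p;X,\Delta)\leq(1-\frac12\mult_p\Delta)^2$.
\item If $\varphi\colon(X',\Delta',p')\to(X,\Delta,p)$ is a finite map of germs of such pairs with $K_{X'}+\Delta'=\varphi^*(K_X+\Delta)$, then $\eorb(p';X',\Delta')=\deg\varphi\cdot\eorb(p;X,\Delta)$.
\end{enumerate}
\end{theorem}

We also use three standard facts. If $\mult_p\Delta\leq1$, then the pair is lc at $p$. If $\mult_p\Delta>2$, then it is not. Finally, suppose $\Delta=F+\Delta''$, where $F$ is a smooth curve through $p$ and is not a component of $\Delta''$. Then the pair is lc at $p$ if and only if $(F\cdot\Delta'')_p\leq1$. This is inversion of adjunction \cite[Theorem 5.50]{KM}.

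\begin{lemma}\label{lem:zero}
If $(X,\Delta)$ is lc at $p$ and $p$ lies on a smooth component of coefficient one, then $\eorb(p;X,\Delta)\leq0$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\Delta=\{z=0\}+\Delta''$, and let $\varphi(z,w)=(z^k,w)$. Put $\Delta'=\{z=0\}+\varphi^*\Delta''$. Then $K+\Delta'=\varphi^*(K+\Delta)$, and the coefficients of $\Delta'$ are at most one because $\varphi$ is \'etale off $\{z=0\}$. The new pair is lc \cite[Proposition 5.20]{KM}. Parts (2) and (3) of Theorem~\ref{thm:langer} give $k\cdot\eorb(p;X,\Delta)\leq1$ for every $k\geq1$.
\end{proof}

\subsection{Bounding the singularities of an arrangement}

For the rest of this section, $S$ is a smooth projective surface with $K=K_S$ nef. Then a multiple of $K$ is effective and $0\leq K^2\leq3c_2(S)$. Let $D=C_1+\dots+C_r$ be a sum of distinct rational curves on $S$, and let $\delta(D)$ be the sum of the delta invariants of its singular points. By adjunction,
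\begin{equation}\label{eq:adj}
2\delta(D)=D^2+K\cdot D+2r.
\end{equation}
Both $t(D)$ and $\sum_{i<j}C_i\cdot C_j$ are at most $\delta(D)$.

\begin{proposition}\label{prop:main}
Let $0<\alpha\leq\frac18$ be rational, and put $B=3c_2(S)-K^2+2\alpha^2t(D)$. Then
\[
\alpha(5r+K\cdot D)\leq B\qquad\text{and}\qquad\alpha^2\delta(D)\leq8B+32B^2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an lc model.} Start with $(S,\alpha D)$. As long as the pair is not lc at some point, blow up that point. As the new boundary take $\alpha$ times the strict transform of $D$, plus the reduced exceptional divisor over $S$. Each center is a point where the reduced total transform of $D$ does not have normal crossings, so the process ends. We obtain $\pi\colon S'\to S$ and an lc pair $(S',\Delta')$. Here $\Delta'=\alpha D'+E$, with $D'$ the strict transform and $E$ the reduced exceptional divisor.

Let $p_1,\dots,p_s$ be the centers. Let $m_i$ be the multiplicity at $p_i$ of the strict transform of $D$, and let $j_i\in\{0,1,2\}$ be the number of exceptional curves through $p_i$. We call $j_i$ the \emph{type} of $p_i$. Put
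\[
\mu_i=\alpha m_i,\qquad s_j=\#\{i:j_i=j\},\qquad U_j=\sum_{j_i=j}\mu_i,\qquad U=U_0+U_1+U_2.
\]
Let $F_i$ be the total transform on $S'$ of the $i$th exceptional curve. These classes are pairwise orthogonal and have square $-1$. We have
\[
K_{S'}=\pi^*K+\sum F_i,\qquad D'=\pi^*D-\sum m_iF_i,\qquad E=\sum(1-j_i)F_i,
\]
and
\begin{equation}\label{eq:delta}
2\alpha^2\delta(D)=2\alpha^2\delta(D')+\sum(\mu_i^2-\alpha\mu_i).
\end{equation}

\emph{Step 2: the two sides of Langer's inequality.} We have $(K_{S'}+\Delta')^2=(K+\alpha D)^2-\sum(2-j_i-\mu_i)^2$. Substituting \eqref{eq:adj} and \eqref{eq:delta}, the terms $\mu_i^2$ cancel:
\begin{multline}\label{eq:square}
(K_{S'}+\Delta')^2=K^2+(2\alpha-\alpha^2)K\cdot D-2\alpha^2r+2\alpha^2\delta(D')\\
+\sum(4-2j_i-\alpha)\mu_i-4s_0-s_1.
\end{multline}

Write $b_p(\cdot)$ for the number of branches of a curve at $p$. All components of $\Delta'$ are rational, so
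\[
\eorb(S',\Delta')=c_2(S)+s-2\alpha r-2s+\sum_{p\in Z}\bigl(\eorb(p;S',\Delta')-1+\alpha b_p(D')+b_p(E)\bigr).
\]
The points of $Z$ are of three kinds.
\begin{itemize}
\item The dual graph of $E$ is a forest with $s$ vertices and $s_0$ components, so $E$ has $s-s_0$ nodes. None lies on $D'$, since the pair is lc. By Lemma~\ref{lem:zero}, each contributes at most $1$.
\item By the same lemma, a point of $D'\cap E$ contributes at most $\alpha b_p(D')\leq\alpha(D'\cdot E)_p$. The total is at most $\alpha D'\cdot E=\sum(1-j_i)\mu_i$.
\item The remaining points form the set $R$ of singular points of $D$ that were not blown up. Let $m_p$ and $b_p$ be the multiplicity and the number of branches of $D$ at $p\in R$. By Theorem~\ref{thm:langer}(2), the point contributes at most $\frac14\alpha^2m_p^2-\alpha(m_p-b_p)$.
\end{itemize}
Therefore
\[
\eorb(S',\Delta')\leq c_2(S)-2\alpha r-s_0+\sum(1-j_i)\mu_i+\sum_{p\in R}\Bigl(\tfrac14\alpha^2m_p^2-\alpha(m_p-b_p)\Bigr).
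\]
A multiple of $K_{S'}+\Delta'$ is effective, so Theorem~\ref{thm:langer}(1) applies. With \eqref{eq:square} it gives
\begin{equation}\label{eq:master}
(6\alpha-2\alpha^2)r+(2\alpha-\alpha^2)K\cdot D+\Phi+\Psi\leq3c_2(S)-K^2,
\end{equation}
where
\begin{align*}
\Phi&=2\alpha^2\delta(D')-\sum_{p\in R}\Bigl(\tfrac34\alpha^2m_p^2-3\alpha(m_p-b_p)\Bigr),\\
\Psi&=U_0+2U_1+3U_2-\alpha U-s_0-s_1.
\end{align*}

\emph{Step 3: a lower bound for $\Phi$.} Since $2\delta(D')\geq\sum_{p\in R}m_p(m_p-1)$,
\[
\Phi\geq\tfrac18\alpha^2\delta(D')+\sum_{p\in R}\Bigl(\tfrac3{16}\alpha^2m_p(m_p-5)+3\alpha(m_p-b_p)\Bigr).
\]
Each summand is at least $-\frac98\alpha^2$. It is nonnegative if $m_p\geq5$, and also if $b_p=1$, since then $m_p-b_p\geq1$. Hence
\[
\Phi\geq\tfrac18\alpha^2\delta(D')-2\alpha^2t(D).
\]

\emph{Step 4: a lower bound for $\Psi$.} We claim that
\begin{equation}\label{eq:counts}
s_0\leq U_0,\qquad s_0\leq\tfrac12U_0+s_1,\qquad s_1\leq U_1+U_2.
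\end{equation}
A center of type $0$ has $\mu_i>1$, which gives the first inequality.

At most $\frac12U_0$ centers of type $0$ have $\mu_i>2$. Let $p_i$ be of type $0$ with $\mu_i\leq2$. In the crepant pullback of the pair under the blowup of $p_i$, the new curve has coefficient $\mu_i-1\leq1$. This pullback is not lc at some point of the new curve, and that remains so when the coefficient is raised to one. So the new curve carries a center of type $1$. Different $p_i$ give different centers, and the second inequality follows.

Let $p_i$ be of type $1$, lying on the exceptional curve $F$. By inversion of adjunction, the strict transform of $D$ meets $F$ at $p_i$ with multiplicity greater than $1/\alpha$. By Noether's formula, this intersection number is the sum of the multiplicities of $D$ at $p_i$ and at the later infinitely near points on the strict transforms of $F$. Each later point with positive multiplicity is a node of the exceptional divisor lying on the strict transform of $D$. The pair is not lc there, so it is a center of type $2$. Such a center determines $F$, as the older of the two exceptional curves through it, and it determines the point $p_i\in F$. We have therefore found $s_1$ disjoint sets of centers of types $1$ and $2$, on each of which the $\mu_k$ sum to more than one. This proves the third inequality.

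Averaging the first two inequalities of \eqref{eq:counts} and then using the third,
\[
s_0+s_1\leq\tfrac34U_0+\tfrac32s_1\leq\tfrac34U_0+\tfrac32(U_1+U_2).
\]
Thus $\Psi\geq(\frac14-\alpha)U\geq\frac18U$.

\emph{Step 5: conclusion.} Inequality \eqref{eq:master} now gives
\[
\alpha(5r+K\cdot D)+\tfrac18\alpha^2\delta(D')+\tfrac18U\leq B,
\]
and all terms on the left are nonnegative. This proves the first assertion. By \eqref{eq:delta}, $\alpha^2\delta(D)\leq\alpha^2\delta(D')+\frac12U^2\leq8B+32B^2$.
\end{proof}

\begin{corollary}\label{cor:big}
If $c\geq1$, $c_2(S)\leq c$ and $r\geq6c$, then $D^2>0$.
\end{corollary}

\begin{proof}
Take $\alpha=\frac18$ and use $t(D)\leq\delta(D)$. By \eqref{eq:adj},
\[
40r+8K\cdot D\leq192c+D^2+K\cdot D+2r.
\]
So $D^2\geq38r-192c>0$.
\end{proof}

\subsection{The incidence theorem}

\begin{lemma}\label{lem:finite}
For every $d$ there is a number $R(d)$ such that an irreducible, non-uniruled surface of degree at most $d$ in a projective space contains at most $R(d)$ rational curves of degree at most $d$.
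\end{lemma}

\begin{proof}
Such a surface lies in a linear subspace $\bP^{d+1}$. Consider the pairs $(W,G)$, where $W\subset\bP^{d+1}$ is an irreducible surface and $G\subset W$ is a rational curve, both of degree at most $d$. They form a constructible subset of a product of Chow varieties. The finite fibers of $(W,G)\mapsto W$ therefore have bounded cardinality. An infinite fiber contains a one-parameter family of rational curves, which makes $W$ uniruled.
\end{proof}

\begin{theorem}\label{thm:incidence}
If $c_2(S)\leq c$ and $t(D)\leq Cr^2$, then $r$ is bounded in terms of $c$ and $C$.
\end{theorem}

\begin{proof}
All bounds in this proof depend only on $c$ and $C$. We may assume that $c$ is a positive integer and $r\geq12c$. Apply Proposition~\ref{prop:main} with $\alpha=1/r$. Then $B\leq3c+2C$, so
\begin{equation}\label{eq:averages}
K\cdot D=O(r),\qquad\sum_{i<j}C_i\cdot C_j=O(r^2).
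\end{equation}

We first construct a nef and big divisor with bounded invariants. Put
\[
w_i=K\cdot C_i+\frac1r\sum_{j\neq i}C_i\cdot C_j\geq0.
\]
By \eqref{eq:averages}, the average of
\[
\sum_{i\in I}w_i+\sum_{i,j\in I,\ i<j}C_i\cdot C_j
\]
over all subsets $I\subset\{1,\dots,r\}$ of size $6c+1$ is bounded. Choose $I$ for which this sum is at most the average, and remove from $I$ an index $i_0$ with $C_{i_0}^2$ maximal.

For each remaining $i\in I$, adjunction gives $C_i^2\geq-2-K\cdot C_i$. If $C_i^2>0$, the Hodge index theorem gives $(C_i^2)^2\leq C_i^2\,C_{i_0}^2\leq(C_i\cdot C_{i_0})^2$. So the intersection matrix of the $6c$ remaining curves has bounded entries.

Their sum $D_I$ has positive square by Corollary~\ref{cor:big}. Let $P$ be the nef part of its Zariski decomposition. Then $0\leq P\leq D_I$ and $P^2\geq D_I^2>0$. The coefficients of $P$ are determined by the intersection matrix, so $H=mP$ is integral for a bounded positive integer $m$. Put $A=K+4H$. This divisor is nef, $A^2$ is bounded, and
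\begin{equation}\label{eq:degrees}
\sum_{j\notin I}A\cdot C_j\leq K\cdot D+4mr\sum_{i\in I}w_i=O(r).
\end{equation}

We now use Reider's theorem \cite{Rei} in the following form. If $L$ is nef and $L^2\geq10$, then every base point of $|K+L|$ lies on an effective divisor $G$ with $L\cdot G\leq2$. The same holds for every pair of other points that $|K+L|$ fails to separate. For $L=4H$, such a divisor has $H\cdot G=0$.

Let $\Theta$ be the union of the finitely many curves of $H$-degree zero. Then $|A|$ defines an injective morphism on $S\setminus\Theta$. The closure $W$ of its image is birational to $S$, hence not uniruled, and $\deg W\leq A^2$ because $A$ is nef. The curves $C_j\not\subset\Theta$ map to distinct rational curves on $W$, of degree at most $A\cdot C_j$.

A divisor supported on $\Theta$ has nonpositive square, so by Corollary~\ref{cor:big} fewer than $6c$ of the $C_j$ lie in $\Theta$. By \eqref{eq:degrees}, at least half of the $r-6c$ curves with $j\notin I$ have bounded $A$-degree. Lemma~\ref{lem:finite} now bounds $\frac12(r-6c)-6c$.
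\end{proof}

\section{Irrational tropical compactifications}\label{sec:bounded}

A class of varieties is \emph{bounded} if all its members occur as fibers of one morphism between schemes of finite type over $\bC$.

\begin{theorem}\label{thm:bounded}
The irrational surfaces $Y$ with toric cohomology have bounded Betti numbers and form a bounded family.
\end{theorem}

\begin{proof}
Put $S=\oY$, $D=S\setminus Y$ and $n=b_1(Y)$. By Lemma~\ref{lem:betti}, $q(S)=p_g(S)=0$. As $S$ is irrational and $q(S)=0$, it is not ruled. So there is a birational morphism $\pi\colon S\to S_0$ to a smooth surface with $K_{S_0}$ nef. Noether's formula gives $c_2(S_0)=12-K_{S_0}^2\leq12$.

Let $r$ be the number of components of $D$ not contracted by $\pi$. Then $D_0=\pi_*D$ is a sum of $r$ distinct rational curves. The morphism $\pi$ contracts $b_2(S)-b_2(S_0)$ curves; let $h$ be the number of these that are not contained in $D$. By Lemma~\ref{lem:betti},
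\[
n=r+\bigl(b_2(S)-b_2(S_0)-h\bigr)-b_2(S),\qquad\text{so}\qquad n+h<r.
\]

Let $p$ be a point at which $D_0$ has at least two branches. For at most $h$ such points, $\pi^{-1}(p)$ contains a curve not in $D$. For any other $p$, the fiber $\pi^{-1}(p)$ is either a single point, which is then a node of $D$, or a union of components of $D$. In both cases it contains a node of $D$ lying on an uncontracted component. By Lemma~\ref{lem:betti}, each component of $D$ carries at most $n$ nodes. Therefore
\[
t(D_0)\leq h+rn\leq r^2.
\]
Theorem~\ref{thm:incidence} bounds $r$, and hence $n$. The contracted components of $D$ span a forest in the dual graph $\Gamma$, and there are at most $rn$ other edges. So $b_2(Y)=b_1(\Gamma)\leq rn$ is bounded too.

The divisor $L=K_S+D$ is globally generated. It is big, because a multiple of $K_S$ is effective and $D$ supports an ample divisor. By Theorem~\ref{thm:langer}(1) and Lemma~\ref{lem:zero}, $L^2\leq3e(Y)$. Thus the positive integer $L^2$ takes finitely many values. Let $(S^c,D^c)$ be the log canonical model, obtained by contracting the curves of $L$-degree zero. Alexeev \cite{Ale} proved that projective lc surface pairs with reduced boundary and ample log canonical divisor of fixed square form a bounded family. So the pairs $(S^c,D^c)$ are bounded.

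It remains to check that $Y\cong S^c\setminus D^c$. Suppose a curve $G\not\subset D$ has $L\cdot G=0$. Then $G^2<0$ by the Hodge index theorem. A closed curve in a torus has at least two places at infinity, so $D\cdot G\geq2$. Hence $K_S\cdot G+G^2\leq-3$, contradicting adjunction. So only components of $D$ are contracted. Since $D$ is connected and supports an ample divisor, its image is exactly $D^c$.
\end{proof}

\section{Criteria and examples}\label{sec:examples}

\subsection{An embedding criterion}

The next lemma is a form of the geometric tropicalization of Hacking, Keel and Tevelev \cite[\S2]{HKT}.

\begin{lemma}\label{lem:embed}
Let $S$ be a smooth projective surface and $D=\sum D_\rho$ a simple normal crossings divisor. Suppose $Y=S\setminus D$ is a closed subvariety of $T$, and let $v_\rho\in N$ record the orders of vanishing of characters along $D_\rho$. Assume the following.
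\begin{enumerate}
\item There is a unimodular fan $\Sigma$ whose cones correspond bijectively to the strata of $(S,D)$. The primitive generators of each cone are the $v_\rho$ of the components containing its stratum.
\item For each $\rho$, some character in $v_\rho^\perp$ restricts to an isomorphism $D_\rho\to\bP^1$.
\end{enumerate}
Then $Y$ is sch\"on, its closure in $X(\Sigma)$ is $S$, and $\trop(Y)$ is the support of $\Sigma$ with all weights one.
\end{lemma}

\begin{proof}
Near a point of $S$, let $z_\rho$ be local equations for the components of $D$ through it. A character $m$ equals a unit times $\prod z_\rho^{\langle m,v_\rho\rangle}$. By (1), the inclusion of $Y$ therefore extends to a morphism $S\to X(\Sigma)$. It sends each stratum into the corresponding orbit, and local equations of the toric divisors pull back to local equations of the $D_\rho$.

On each stratum this morphism is an injective immersion, by (2) and the assumption on $Y$. So it is an injective immersion on $S$, and hence a closed embedding. Its image meets every orbit transversally, and meets each codimension two orbit in a single point. Thus the multiplication map is smooth and surjective, and the weights are one.
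\end{proof}

\subsection{The fan}

Let $\widetilde T=\{x_1x_2x_3x_4=y_1y_2y_3y_4\}\subset(\bC^*)^8/\bC^*$, and let $\tau\in\widetilde T$ be the point with all $x_i=1$ and all $y_j=-1$. The six-dimensional torus $T=\widetilde T/\langle\tau\rangle$ has character lattice
\[
M=\Bigl\{(a,b)\in\bZ^4\times\bZ^4:\sum a_i=-\sum b_j\in2\bZ\Bigr\}\Big/\bZ(1,1,1,1,-1,-1,-1,-1).
\]
For $1\leq i,j\leq4$, define $v_{ij}\in N$ by $v_{ij}(a,b)=a_i+b_j$. Call two distinct pairs $(i,j)$ \emph{adjacent} if they lie in the same row or the same column of the $4\times4$ array.

\begin{lemma}\label{lem:fan}
The $48$ cones spanned by $v_{ij}$ and $v_{i'j'}$ for adjacent pairs, together with their faces, form a unimodular fan $\Sigma_\square$ with $16$ rays. The rays span $N\otimes\bQ$, each has valence $6$, and the star fan of each spans a space of dimension $5$.
\end{lemma}

\begin{proof}
We have $\sum\gamma_{ij}v_{ij}=0$ if and only if all row sums and column sums of $\gamma$ are equal. These matrices form a space of dimension $10$, so the $v_{ij}$ span a space of dimension $6$.

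Suppose two nonnegative combinations, each supported on two adjacent pairs, give the same vector. Their difference $\gamma$ has at most two positive and at most two negative entries. Some row has no positive entry and some row has no negative entry, so the common sum is zero. If $\gamma\neq0$, choose a positive entry. Its row and its column each contain a negative entry, and these two entries are not adjacent, which is a contradiction. So the cones meet along common faces.

On the characters $(0,e_1-e_3)$ and $(0,e_2-e_3)$, the pair $(v_{11},v_{12})$ takes the values $(1,0)$ and $(0,1)$. By symmetry all cones are unimodular.

Finally, a relation supported on the first row and first column has $\gamma_{i1}=\gamma_{1j}=s$ for $i,j\geq2$ and $\gamma_{11}=-2s$. So these seven vectors span a space of dimension $6$, whose quotient by $v_{11}$ has dimension $5$.
\end{proof}

\subsection{Enriques surfaces}

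Fix distinct $\lambda_1,\dots,\lambda_6\in\bC$, put $f(t)=\prod(t-\lambda_k)$, and let
\[
X=\Bigl\{\sum_{k=1}^6\frac{\lambda_k^a}{f'(\lambda_k)}z_k^2=0\ \text{ for }a=0,1,2\Bigr\}\subset\bP^5.
\]
By Lagrange interpolation, $z\in X$ if and only if there is a polynomial $g$ of degree at most two with $z_k^2=g(\lambda_k)$ for all $k$. So at most two coordinates vanish at any point of $X$. By the Vandermonde determinant, the Jacobian matrix has rank three everywhere, and $X$ is a K3 surface of degree $8$. It is the Kummer surface of the genus two curve $y^2=f(t)$ \cite[\S10.3]{Dol}, and so depends on three moduli.

Let $\iota$ change the signs of $z_4,z_5,z_6$. A fixed point of $\iota$ in $\bP^5$ has three vanishing coordinates, so $\iota$ acts freely on $X$. Thus $S=X/\iota$ is an Enriques surface.

\begin{theorem}\label{thm:enriques}
There are $16$ smooth rational curves $D_{ij}\subset S$ whose complement $Y$ is a sch\"on subvariety of $T$, with closure $S$ in $X(\Sigma_\square)$. The surface $Y$ has toric cohomology and toric Chow rings with respect to every unimodular fan supported on $\trop(Y)$.
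\end{theorem}

\begin{proof}
\emph{The curves.} For $\varepsilon\in\{\pm1\}^6$, taken up to overall sign, $X$ contains the line
\[
\ell_\varepsilon=\bigl\{(\varepsilon_k\,l(\lambda_k))_{k}:\ l\neq0,\ \deg l\leq1\bigr\}.
\]
A point of such a line determines $l$ up to scale, and $l$ vanishes at no more than one $\lambda_k$. Hence two distinct lines meet if and only if their sign vectors differ, up to overall sign, in exactly one place $k$. They then meet at the point with $l=t-\lambda_k$, which lies on no third line. So the $32$ lines form a simple normal crossings divisor.

Let $u^1,\dots,u^4$ be the vectors in $\{\pm1\}^3$ whose entries have product $1$. The $32$ lines are the $\ell_{(u^i,\pm u^j)}$. For fixed $(i,j)$ the two lines are disjoint and are exchanged by $\iota$. Their common image is a smooth rational curve $D_{ij}$ with $D_{ij}^2=-2$, and $D=\sum D_{ij}$ has simple normal crossings.

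Changing one entry of $u^i$ produces each $-u^{i'}$ with $i'\neq i$ exactly once. Thus two distinct curves $D_{ij}$ meet once if their indices are adjacent, and are disjoint otherwise.

\emph{The embedding.} Choose nonzero $c_1,\dots,c_6$ such that $\sum c_k=\sum c_k\lambda_k=0$, both when summing over $k\leq3$ and when summing over $k\geq4$. Put
\[
x_i=\sum_{k=1}^3u^i_kc_kz_k,\qquad y_j=\sum_{k=1}^3u^j_kc_{k+3}z_{k+3}.
\]
The form $x_i$ vanishes on the eight lines lying over $\sum_jD_{ij}$. Since $\deg X=8$, these lines are its whole divisor. Likewise, the divisor of $y_j$ consists of the eight lines over $\sum_iD_{ij}$. After rescaling $c_4,c_5,c_6$, we therefore have $\prod x_i=\prod y_j$ on $X$.

The $x_i$ and $y_j$ span all linear forms on $\bP^5$. So they embed the complement of the $32$ lines as a closed subvariety of $\widetilde T$, and $\iota$ acts on it as translation by $\tau$. Passing to quotients, $Y=S\setminus D$ is a closed subvariety of $T$.

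The character $x^ay^b$ vanishes to order $a_i+b_j$ along $D_{ij}$. If $i,i',i''$ are distinct, then $x_{i'}/x_{i''}$ has one simple zero and one simple pole on $D_{ij}$. By Lemmas~\ref{lem:embed} and \ref{lem:fan}, $Y$ is sch\"on with closure $S$ in $X(\Sigma_\square)$.

\emph{The rings.} Conditions (a) and (b) of Lemma~\ref{lem:criterion} hold by the above and Lemma~\ref{lem:fan}. The intersection matrix of the $D_{ij}$ is $J\otimes I+I\otimes J-4I\otimes I$, where $J$ is the $4\times4$ matrix of ones. Its eigenvalues are $4,0,-4$, with multiplicities $1,6,9$. So it has rank $10=b_2(S)$, and the $D_{ij}$ span $H^2(S)$. The cokernel of $M_\bQ\to\bQ^{16}$ also has dimension $10$, and $H^1(S)=0$. This proves (c).

Every ray of $\Sigma_\square$ has valence $6$, so any unimodular fan with the same support refines $\Sigma_\square$. It is obtained by repeated star subdivision of two-dimensional cones, that is, by blowing up nodes of the boundary. Such a blowup adds a rational curve whose star fan is a line, and leaves the other star fans of rays unchanged. It also adds the class of the new curve to both sides of (c). So (a)--(c) persist.

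Finally, the Chow group of zero-cycles of an Enriques surface is $\bZ$ \cite{BKL}, and this group is a birational invariant. Lemma~\ref{lem:chow} gives the statement on Chow rings.
\end{proof}

\begin{remark}\label{rmk:limits}
By \eqref{eq:les}, $H^k(Y)$ is pure of weight $2k$, and the same is clear for the other strata. So $Y$ is wundersch\"on. However, $b_2(Y)=48-16+1=33$ exceeds $\binom62$. Thus $H^2(Y)$ is not a quotient of $\bigwedge^2M_\bQ$, as it would be if $Y$ were cohomologically tropical \cite{AAPS}. Also, the characters in $v_{ij}^\perp$ give a subgroup of index two in the degree zero divisors supported on the six nodes of $D_{ij}$. So the integral Chow ring of the corresponding toric divisor has $2$-torsion.
\end{remark}

\subsection{K3 surfaces with the same fan}

By Theorem~\ref{thm:enriques}, the rational Chow rings of $\Sigma_\square$ and of all its star fans satisfy Poincar\'e duality. Nevertheless the fan does not determine the cohomology of its realizations.

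\begin{proposition}\label{prop:k3}
There is a sch\"on surface $Y'\subset T$ with $\trop(Y')=\trop(Y)$, including weights, whose closure in $X(\Sigma_\square)$ is a quartic K3 surface. In particular, $Y'$ does not have toric cohomology.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_4,y_1,\dots,y_4$ now be linear forms on $\bP^3$, any four of which are independent. Consider the quartic $Q=\{\prod x_i=\kappa\prod y_j\}$ with $\kappa\neq0$. It is smooth along the $16$ lines $\{x_i=y_j=0\}$, because at most three of the eight planes pass through any point. By Bertini's theorem it is smooth for general $\kappa$, and we rescale $y_1$ to make $\kappa=1$.

Two of the lines meet exactly when their indices are adjacent, and no three are concurrent. Their complement $Y'$ is a closed subvariety of $\widetilde T$. If vectors $p,p'\in\bC^4$ satisfy $x(p)=x(p')$ and $y(p)=-y(p')$, then $p=p'=-p$, so $p=0$. Hence $Y'$ is disjoint from $\tau Y'$, and it embeds as a closed subvariety of $T$. Lemma~\ref{lem:embed} applies exactly as before. The last assertion holds because $p_g(Q)=1$.
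\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Minimal compactifications}

When $\oY$ is itself a minimal surface, the bound on $b_1$ can be made sharp. The proof adapts the trace argument behind the relative bound for equiangular lines \cite{vLS}.

\begin{proposition}\label{prop:six}
Suppose a surface $Y$ has toric cohomology and $K_{\oY}$ is nef. Then $b_1(Y)\leq6$. If $b_1(Y)=6$, as in Theorem~\ref{thm:enriques}, then $\oY$ is an Enriques surface with $16$ boundary curves, each meeting six others.
\end{proposition}

\begin{proof}
Put $n=b_1(Y)$ and $b=b_2(\oY)$. By Noether's formula $b=10-K_{\oY}^2\leq10$. There are $n+b$ boundary curves, and $d_\rho=-D_\rho^2\geq2$ by adjunction. Let $W$ be the symmetric matrix with zero diagonal and off-diagonal entries
\[
W_{\rho\rho'}=\frac{2D_\rho\cdot D_{\rho'}}{\sqrt{d_\rho d_{\rho'}}}\in[0,1].
\]
The matrix $W-2I$ is congruent to the intersection matrix. So $W$ has the eigenvalue $2$ with multiplicity $n$, one larger eigenvalue $\lambda$, and $b-1\leq9$ smaller ones. The smaller ones sum to $-(\lambda+2n)$, because $W$ has trace zero. By Cauchy--Schwarz,
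\[
\lambda^2+4n+\frac{(\lambda+2n)^2}{9}\leq\sum W_{\rho\rho'}^2\leq\sum W_{\rho\rho'}\leq(n+b)\lambda\leq(n+10)\lambda.
\]
Thus $10\lambda^2-(5n+90)\lambda+4n^2+36n\leq0$. The discriminant of this quadratic is $-135(n+10)(n-6)$, so $n\leq6$.

If $n=6$, then $\lambda=6$ and all the inequalities are equalities. Hence $b=10$, every $d_\rho$ equals $2$, and the dual graph is regular of valence $6$. The canonical class is then orthogonal to the boundary curves, which span $H^2(\oY)$. So it is numerically trivial, and since $q=p_g=0$ the surface is Enriques.
\end{proof}

\subsection{Higher dimensions}

\begin{proposition}\label{prop:higher}
\leavevmode
\begin{enumerate}
\item For every $d\geq2$ there is a $d$-dimensional variety with toric cohomology and toric Chow rings whose compactification is not rationally connected.
\item Let $Y$ have toric cohomology, and let $Z$ be the base of the maximal rationally connected fibration of $\oY$. Then $\dim Z\neq1$. If $\dim Z=2$, then $Z$ is dominated by a surface in the bounded family of Theorem~\ref{thm:bounded}.
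\end{enumerate}
\end{proposition}

\begin{proof}
For (1), multiply the surface of Theorem~\ref{thm:enriques} by $(\bC^*)^{d-2}$ and compactify by $S\times(\bP^1)^{d-2}$. The required isomorphisms follow from the projective bundle formula.

For (2), the fibration is a proper morphism over a dense open subset of $Z$. Choose a cone $\sigma$ which is maximal among those for which $Y_\sigma$ meets the general fiber $F$. Then $F\cap\oY_\sigma$ is proper and is contained in the affine variety $Y_\sigma$, so it is finite. Hence $Y_\sigma$ dominates $Z$ and has the same dimension. It is sch\"on and has toric cohomology with respect to $\Sigma^\sigma$.

If $\dim Z>0$, then $Z$ is not uniruled \cite{GHS}, so $Y_\sigma$ is irrational. This is impossible for a curve, and for a surface Theorem~\ref{thm:bounded} applies.
\end{proof}

\end{document}
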